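\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cx}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CM}{\overline{\mathcal M}}
\newcommand{\Ob}{{\mathcal O}b}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\bU}{\overline U}
\newcommand{\del}{\overline\partial}
\newcommand{\hev}{\widehat{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cok}{\operatorname{coker}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf A short proof of the obstruction bundle formula for the local Gromov-Witten invariants of spin curves}
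\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Parker proved that the local Gromov-Witten invariants of a spin curve of positive genus are obtained by capping the virtual class of the space of stable maps into the curve with the Euler class of a real obstruction bundle. We give a short proof. Dilating the fibers of the spin bundle replaces their almost complex structure by one whose normal equation is exactly linear. The local triviality of the obstruction bundle then follows from ordinary Gromov compactness, and the perturbed moduli space of the surface is precisely the zero set of a section of that bundle.
\end{abstract}
\vspace{.6cm}

A spin curve $(D,N)$ is a smooth compact curve $D$ together with a square root $N$ of its canonical bundle; its parity is $h^0(N)$ mod $2$. The total space $N_D$ of $N$ carries a tautological holomorphic 2-form. By a construction of Lee \cite{L}, the real part $\alpha$ of this form determines an almost complex structure $J_\alpha$ whose non-constant closed holomorphic curves all lie in the zero section. Lee and Parker \cite{LP1} used $J_\alpha$ to define local invariants $GW^{loc}_{g,n}(N_D,d)$, and showed that these give the contribution of a smooth reduced component of a canonical divisor to the GW invariants of a K\"ahler surface.

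In \cite{LP2} they expressed the local invariants in terms of maps into the curve $D$. Let $h$ be the genus of $D$, fix $d\ge1$ and $2g+n\ge3$, and set
$$
\beta\,=\,d(1-h)+g-1 .
$$
Let $\hev:\CM_{g,n}(D,d)\to\CM_{g,n}\times D^n$ record the stabilized domain and the images of the marked points.

\begin{mainthm}[Lee--Parker]
There is an oriented real vector bundle $\Ob$ of rank $2\beta$ over $\CM_{g,n}(D,d)$ with the following properties.
\begin{enumerate}
\item[\rm(a)] If $h>0$, then
\begin{equation}\label{main}
GW^{loc}_{g,n}(N_D,d)\ =\ \hev_*\big([\CM_{g,n}(D,d)]^{\vir}\cap e(\Ob)\big).
\end{equation}
\item[\rm(b)] The isomorphism class of $\Ob$ depends only on the parity. That is, if $(D',N')$ has the same genus and parity as $(D,N)$, then some homeomorphism $\CM_{g,n}(D,d)\to\CM_{g,n}(D',d)$ is covered by an isomorphism $\Ob\to\Ob'$ of oriented bundles.
\end{enumerate}
\end{mainthm}

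The fiber of $\Ob$ at a map $f$ is the cokernel of the normal part $L_f$ of the linearized $J_\alpha$-holomorphic map equation. The statement in \cite{LP2} does not say how the moduli spaces in (b) are to be identified. Some identification is needed even when $D'=D$, as Remark~\ref{example} shows.

Two analytic problems stand in the way of (\ref{main}). One must show that the cokernels form a locally trivial bundle as the domain degenerates, and one must relate the perturbed nonlinear equation in $N_D$ to a section of this bundle. Lee and Parker solve the first with weighted Sobolev spaces, a finer topology on the space of maps, and estimates that are uniform along necks; they solve the second by a renormalization argument. Zinger \cite{Z} derives the formula from a general comparison theorem for submanifolds. He perturbs in two stages within the virtual cycle constructions of \cite{FO} and \cite{LT1}, and uses the Carleman similarity principle to control nearby solutions. His theorem reaches further than ours; for instance, it allows $h=0$. An algebraic version of the local invariants is due to Kiem and Li \cite{KL}.

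Our proof removes both problems by changing the almost complex structure. Dilating the fibers of $N$ deforms $J_\alpha$, without changing the invariants, to a structure $J_0$ with the following feature.

\medskip
\noindent{\bf Linearity Property:} {\em A map into $N_D$, written as a map $f$ into $D$ and a section $\xi$ of $f^*N$, solves a suitably perturbed $J_0$-holomorphic map equation exactly when $\del f=\nu$ and $L_f\xi=\mu$.}
\medskip

\noindent The second problem is then gone, because the solutions correspond to the zeros of the section $[\mu]$ of $\cok L$. The first is gone because solutions of the linear equation are now themselves pseudo-holomorphic curves, so Gromov's theorem applies to them. It shows that the solution spaces form a closed family, the index formula shows that their dimension cannot drop, and the two facts together give local triviality. No estimate on a neck and no linear gluing is required.

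Several ingredients are borrowed. The almost complex structure attached to a Cauchy-Riemann operator, and its description as a limit under dilation, are known; see Doan and Walpuski \cite[\S3]{DW}. Obstruction bundles in this sense go back to Taubes \cite{T}, and presenting a cokernel as a quotient of a fixed space of perturbations is a standard device, used in \cite{FO,LT1,LP2}. Separate tangential and normal perturbations appear in both \cite{LP2} and \cite{Z}. Lemma~\ref{local} merges the localization and vanishing arguments of \cite{L,LP1}, and our treatment of fundamental classes follows Ionel and Parker \cite{IP}. The contribution here is to pass to $J_0$ before doing any analysis, and to obtain the bundle from compactness. We take only definitions from \cite{LP1,LP2}.

Section~1 states the foundational results that we use. Section~2 constructs $J_0$ and Section~3 constructs $\Ob$. Parts (a) and (b) of the Main Theorem are proved in Sections~4 and~5.

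\section{Perturbed maps and their fundamental classes}

This section recalls how the two sides of (\ref{main}) are defined. We assume $h\ge1$ unless stated otherwise.

\subsection{Fundamental classes}

For a locally compact metrizable space $Y$, let $H_k(Y)$ be the dual of the compactly supported \v Cech cohomology $\check H^k_c(Y;\Q)$. This is rational Borel-Moore homology; for compact manifolds it is ordinary homology.

Call a compact space $Y$ {\em thin of dimension $r$} if it has a finite filtration by closed sets whose successive differences (the strata) are smooth manifolds, where the open stratum $Y^\circ$ is oriented of dimension $r$ and the others have dimension at most $r-2$. The exact sequence of a closed subset shows that restriction is an isomorphism
\begin{equation}\label{restrict}
H_r(Y)\ \xrightarrow{\ \cong\ }\ H_r(Y^\circ).
\end{equation}
So the orientation class of $Y^\circ$ extends to a unique class $[Y]$. Its image in a manifold has the same intersection numbers as the pseudocycle $Y^\circ$ \cite[\S\S3--5]{IP}.

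\begin{lemma}\label{euler}
Let $Y$ be thin of dimension $r$, and let $s$ be a continuous section of an oriented vector bundle $E\to Y$ of even rank $k$. Suppose that, on each stratum, $E$ and $s$ are smooth and $s$ is transverse to zero. Orient the open stratum of $Z=s^{-1}(0)$ by $TY^\circ=TZ^\circ\oplus E$. Then $Z$ is thin of dimension $r-k$, and $[Z]$ maps to $[Y]\cap e(E)$ in $H_{r-k}(Y)$.
\end{lemma}

\begin{proof}
Thinness follows from transversality. The pullback by $s$ of the Thom class is supported on $Z$, and capping it with $[Y]$ gives a class in $H_{r-k}(Z)$ whose image in $Y$ is $[Y]\cap e(E)$. By transversality this class restricts to the orientation class of $Z^\circ$. By (\ref{restrict}) it is $[Z]$.
\end{proof}

\subsection{Moduli spaces}

As in \cite{RT} and \cite{LP2}, we replace $\CM_{g,n}$ by a finite cover $B$ defined by level structures \cite{ACV,BP}. Thus $B$ is a smooth projective variety carrying a family of stable curves $C_b$, whose total space we embed in a projective space $\PP$. All moduli spaces are taken over $B$; the usual classes are recovered by pushing forward and dividing by the degree of the cover. Stratify $B$ by the topological type of $C_b$. The open stratum $B^\circ$ consists of the smooth curves.

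Let $X$ be either $D$ or a closed disk bundle $\bU\subset N_D$, with a symplectic form $\omega$. A {\em pair} $(J,\nu)$ consists of an $\omega$-tame almost complex structure $J$ and a perturbation $\nu$, that is, a smooth section over $\PP\times X$ of the bundle of antilinear maps $T\PP\to TX$. Restricting $\nu$ to the graph of a map $F:C_b\to X$ gives a $(0,1)$-form $\nu_F$. Set
$$
\CM^{J,\nu}(X)\ =\ \big\{(b,F)\ \big|\ F:C_b\to X \text{ has degree } d \text{ and } \del_JF=\nu_F\big\},
$$
where $F$ is continuous, and smooth on the normalization. A sequence $(b_k,F_k)$ converges if the $b_k$ converge and the graphs converge in Hausdorff distance. Equivalently, $b_k\to b$, and $F_k(p_k)\to F(p)$ whenever $p_k\in C_{b_k}$ tends to $p\in C_b$. For $X=D$ with its complex structure we write $\CM^\nu$. A stable map to $D$ is constant on every rational component, so its domain is stable; hence $\CM^0=\CM_{g,n}(D,d)$.

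We use three standard results. The first is Gromov's theorem \cite{IS}, applied to the graphs in $\PP\times X$ as in \cite[\S3]{RT}. No bubbles occur, because $\pi_2(X)=0$.

\medskip
\noindent{\bf (A) Compactness.} {\em If pairs $(J_k,\nu_k)$ converge smoothly to a pair $(J,\nu)$, then every sequence of elements of the spaces $\CM^{J_k,\nu_k}(X)$ has a subsequence converging to an element of $\CM^{J,\nu}(X)$.}
\medskip

Call a pair {\em admissible} if no solution meets $\partial X$. By (A) this is an open condition. Over a stratum $S\subset B$, the equation is a smooth Fredholm problem for $b\in S$ and $F$ of class $W^{1,p}$, $p>2$. Call an admissible pair {\em regular} if, for every $S$, the linearization of this problem is onto at every solution. The second result is the theorem of Ruan and Tian \cite[\S\S2--4]{RT}, in the easy case where all domains are stable.

\medskip
\noindent{\bf (B) Transversality and cobordism.} {\em For fixed $J$, the regular pairs $(J,\nu)$ are dense among the admissible ones. For a regular pair, $\CM^{J,\nu}(X)$ is thin, of dimension $4\beta+2n$ if $X=D$ and $2\beta+2n$ if $X=\bU$. Its strata lie over those of $B$, and the open one is oriented by deforming the linearization to a complex linear operator. Regular pairs joined by a path of admissible pairs have the same class $\hev_*[\CM^{J,\nu}(X)]$.}
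\medskip

By definition \cite{LP1,LP2}, the local invariant is
$$
GW^{loc}_{g,n}(N_D,d)\ =\ \hev_*\big[\CM^{J_\alpha,\nu}(\bU)\big]\ \in\ H_{2\beta+2n}(B\times D^n)
$$
for small $\bU$ and small regular $\nu$. Here we have composed $\hev$ with the projection $\pi:N_D\to D$. The choice of taming form is immaterial, since it is used only to obtain (A).

The third result concerns the virtual class of Li and Tian \cite{LT1}. It is represented in arbitrarily small neighborhoods of $\CM^\nu$ in the space of maps, so by the continuity of \v Cech cohomology it is an element of $H_{4\beta+2n}(\CM^\nu)$. For $\nu=0$ it agrees with the algebraic virtual class \cite{LT2}.

\medskip
\noindent{\bf (C) The virtual class.} {\em The classes $[\CM^0]^{\vir}$ and $[\CM^\nu]^{\vir}$ have the same image in the homology of the family $\bigsqcup_{t\in[0,1]}\CM^{t\nu}$. On the open set of maps with smooth domain and surjective linearization, $[\CM^\nu]^{\vir}$ restricts to the orientation class.}
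\medskip

Both statements belong to the construction in \cite[\S1]{LT1}, where the moduli space is written as the zero set of a finite-dimensional section and the virtual class is its Euler class. The first is homotopy invariance, and the second holds because that section is transverse to zero at the maps in question. They hold for Pardon's virtual class as well \cite[\S\S7--8]{IP}.

\begin{lemma}\label{virtual}
If $\nu$ is regular and $c$ is a cohomology class on $\bigsqcup_{t\in[0,1]}\CM^{t\nu}$, then
$$
\hev_*\big([\CM^0]^{\vir}\cap c\big)\ =\ \hev_*\big([\CM^\nu]\cap c\big).
$$
\end{lemma}

\begin{proof}
The second part of (C) and (\ref{restrict}) give $[\CM^\nu]^{\vir}=[\CM^\nu]$. Now apply the first part.
\end{proof}

\section{The linear almost complex structure}

We first describe the almost complex structures that have the Linearity Property, and then deform $J_\alpha$ to one of them.

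Let $j$ be a complex structure on the oriented surface $D$, and let $\nabla$ be a {\em real linear} connection on the complex line bundle $N$. The connection splits $TN_D$ as $\pi^*TD\oplus\pi^*N$, and we set
$$
J_\nabla\ =\ j\oplus i .
$$
A map $F:C_b\to N_D$ consists of a map $f:C_b\to D$ and a section $\xi$ of $f^*N$, and in this splitting $dF=(df,(f^*\nabla)\xi)$. Define
$$
L_f\xi\ =\ \big((f^*\nabla)\xi\big)^{0,1}.
$$
This is a real Cauchy-Riemann operator on $f^*N$. A {\em normal perturbation} $\mu$ is a section over $\PP\times D$ of the bundle of antilinear maps $T\PP\to N$. Given such a $\mu$ and a perturbation $\nu$ on $D$, lift $\nu$ horizontally and $\mu$ vertically to get a perturbation $\nu+\mu$ on $N_D$. Then
\begin{equation}\label{system}
\del_{J_\nabla}F=(\nu+\mu)_F\qquad\Longleftrightarrow\qquad \del_jf=\nu_f\quad\text{and}\quad L_f\xi=\mu_f .
\end{equation}

Fix a closed 2-form $\omega$ on $N_D$ that, along the zero section, is the sum of area forms on $TD$ and $N$. For example, add to the pullback of an area form the form $d(\frac12|\xi|^2\vartheta)$, where $\vartheta$ is the angular form of a unitary connection. Every almost complex structure below has the form $j\oplus i$ along the zero section. So any compact family of them is tamed by $\omega$ on a small disk bundle.

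\medskip

Now return to the spin curve, and let $J$ be the complex structure of $N_D$. Choose a local coordinate $z$ on $D$, and let $y$ be the fiber coordinate in the frame $\sqrt{dz}$. The 1-form $y^2dz$ is globally defined, and
\begin{equation}\label{exact}
\alpha\ =\ \re(y\,dy\wedge dz)\ =\ d\,\re\big(\tfrac12y^2dz\big).
\end{equation}
(Other normalizations of $\alpha$ differ from this by a rescaling of $y$.) Fix any K\"ahler metric near $D$ and define $K$ by $\langle v,Kv'\rangle=\alpha(v,v')$. In a unitary frame one sees that $KJ=-JK$ and $K^2=-a^2$, where $a\ge0$ is a constant multiple of $|\alpha|$. Hence Lee's almost complex structure is
\begin{equation}\label{Jalpha}
J_\alpha\ =\ (1+JK)^{-1}J\,(1+JK)\ =\ \frac{(1-a^2)J-2K}{1+a^2}.
\end{equation}
Let $\delta_t(z,y)=(z,ty)$, and set $J_t=\delta_t^*J_\alpha$ for $0<t\le1$.

\begin{lemma}\label{limit}
The family $J_t$ extends smoothly to $t=0$. There is a positive function $\rho(z)$ such that, on tangent vectors $(u,w)$ at the point $(z,y)$,
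\begin{equation}\label{J0}
J_0(u,w)\ =\ (iu,\ iw-2\rho\,\bar y\,\bar u).
\end{equation}
Moreover $J_0=J_\nabla$ for $\nabla=\nabla^0+R$, where $\nabla^0$ is a Chern connection on $N$ and $R(u)y=i\rho\,\bar u\,\bar y$.
\end{lemma}

\begin{proof}
Write $J_\alpha-J$ as a $2\times2$ block matrix in the coordinates $(z,y)$. All four blocks vanish at $y=0$. Pulling back by $\delta_t$ evaluates them at $(z,ty)$, multiplies the upper right block by $t$, and divides the lower left block by $t$. So $J_t$ is smooth at $t=0$, and only the linear term in $y$ of the lower left block survives.

By (\ref{Jalpha}), $J_\alpha-J=-2K+O(|y|^2)$. Let $e$ be the gradient of $\re y$. Since $\langle v,K(u,0)\rangle=\re(yu\,dy(v))$, we have $K(u,0)=\bar y\bar u\,e$. Also $dy(e)=|e|^2$. This gives (\ref{J0}) with $\rho=|e|^2$ at $y=0$; thus $\rho^{-1}$ is the induced hermitian metric on $N$.

Finally, write $\nabla^0=d+\theta$ with $\theta$ of type $(1,0)$. The $\nabla$-horizontal lift of $u$ is $(u,-\theta(u)y-i\rho\bar u\bar y)$, and (\ref{J0}) sends it to the lift of $iu$. On vertical vectors $J_0$ is $i$.
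\end{proof}

From now on $J_0=J_\nabla$ denotes this limit. For a holomorphic map $f$ into $D$, the limit of $t^{-1}$ times the normal part of $\del_{J_\alpha}(f,t\xi)$ is the normal part of $\del_{J_0}(f,\xi)$. Therefore $L_f$ is the normal linearization whose cokernel is used in \cite{LP2}.

\begin{lemma}[Localization]\label{local}
For $0\le t\le1$, every non-constant $J_t$-holomorphic map $F$ from a connected compact nodal curve has image in $D$. In particular, $\ker L_f=0$ for every $f\in\CM_{g,n}(D,d)$.
\end{lemma}

\begin{proof}
Composing with $\delta_t$ reduces the case $t>0$ to $t=1$. For $v=(u,w)$, formulas (\ref{exact})--(\ref{J0}) give
$$
\alpha(v,J_1v)\,=\,\frac{2a^2}{1+a^2}\,|v|^2\qquad\text{and}\qquad \alpha(v,J_0v)\,=\,2\rho\,|y|^2|u|^2 .
$$
So $F^*\alpha\ge0$. Since $\alpha$ is exact, $F^*\alpha$ vanishes identically.

Let $\Omega=F^{-1}(N_D\setminus D)$. If $t=1$, we conclude that $dF=0$ on $\Omega$. If $t=0$, we conclude that the holomorphic map $\pi\circ F$ is constant on each component that meets $\Omega$. Such a component maps holomorphically into a fiber $\cx$, so $F$ is constant on it. In both cases $F$ is locally constant on $\Omega$. The preimage of a point off $D$ is therefore open and closed, and hence empty.

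The last assertion is the case $t=0$, by (\ref{system}).
\end{proof}

\begin{cor}\label{replace}
If $\bU$ is small, then $GW^{loc}_{g,n}(N_D,d)=\hev_*[\CM^{J_0,\eta}(\bU)]$ for every regular pair $(J_0,\eta)$ with $\eta$ sufficiently small.
\end{cor}

\begin{proof}
Choose $\bU$ so that $\omega$ tames every $J_t$ on it. By Lemma~\ref{local}, $(J_t,0)$ is a path of admissible pairs from $(J_0,0)$ to $(J_\alpha,0)$. Admissibility is an open condition, so (B) applies.
\end{proof}

\section{The obstruction bundle}

In this section we show that the cokernels of the operators $L_f$ form an oriented bundle. To treat perturbations, orientations and deformations of $(D,N)$ together, we let all the data vary.

Let $\X$ be the metrizable space of tuples $x=(j,\nabla,\nu,b,f)$ with $(b,f)\in\CM^{j,\nu}(D)$, using the $C^\infty$ topology on the first three entries. Each $x$ determines an operator
$$
L_x=L_f:\ W^{1,p}(C_b,f^*N)\ \to\ L^p(C_b,\Lambda^{0,1}\otimes f^*N).
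$$
Here sections live on the normalization, and those in the domain are required to match at the nodes. We use these spaces for one $x$ at a time and never compare their norms. Since $f^*N$ has degree $d(h-1)$, Riemann-Roch \cite[Appendix~C]{MS} shows that $L_x$ is Fredholm of real index $-2\beta$.

For a finite-dimensional complex vector space $W$ of normal perturbations, set
$$
\mathcal K_x\ =\ \big\{(\xi,\mu)\ \big|\ \mu\in W,\ L_x\xi=\mu_f\big\},\qquad m\ =\ \dim_\R W-2\beta .
$$
Say that $W$ {\em fills} at $x$ if it maps onto $\cok L_x$. The space $\mathcal K_x$ is the kernel of a Fredholm operator of index $m$, so
\begin{equation}\label{dim}
\dim\mathcal K_x\ \ge\ m,\quad\text{with equality if and only if $W$ fills at $x$.}
\end{equation}
For each $x$, some $W$ fills at $x$. Indeed, smooth forms supported away from the nodes are dense in $L^p$, and each of them extends from the embedded graph of $f$ to a normal perturbation.

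Topologize $\mathcal K=\bigsqcup_x\mathcal K_x$ by the convergence of $x$, of $\mu$, and of the graph of $(f,\xi)$. Then the norm $\|(\xi,\mu)\|=\sup|\xi|+|\mu|$ is a continuous function on $\mathcal K$. The next lemma contains all the analysis that we need near nodal curves.

\begin{lemma}\label{compact}
If $x_k\to x$ in $\X$, then every bounded sequence $(\xi_k,\mu_k)\in\mathcal K_{x_k}$ has a subsequence converging to an element of $\mathcal K_x$.
\end{lemma}

\begin{proof}
We may assume that $\mu_k\to\mu$. The structures $J_{\nabla_k}$ and their limit are tamed by $\omega$ on some disk bundle $\bU$. For a small fixed $\varepsilon>0$ the maps $(f_k,\varepsilon\xi_k)$ lie in $\bU$. By (\ref{system}) and linearity, they are solutions for the convergent sequence of pairs $(J_{\nabla_k},\nu_k+\varepsilon\mu_k)$. By (A), a subsequence converges. The limit projects to $f$, so it has the form $(f,\varepsilon\xi)$, and (\ref{system}) shows that $(\xi,\mu)\in\mathcal K_x$.
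\end{proof}

\begin{prop}[Local triviality]\label{trivial}
If $W$ fills at $x_0$, then on a neighborhood of $x_0$ it fills everywhere and $\mathcal K$ is a trivial vector bundle of rank $m$. If $L_{x_0}$ is injective, then so is $L_x$ for all $x$ near $x_0$.
\end{prop}

\begin{proof}
Consider two kinds of real linear functionals on $\mathcal K_x$, for $x$ near $x_0$. The first are the coordinates of $\mu$. The second are the coordinates of $\xi(p(b))$ in a local trivialization of $N$, where $p$ is a local section of the family of curves through a smooth point of $C_{b_0}$. All of these are continuous on $\mathcal K$, and together they separate the points of $\mathcal K_{x_0}$. So we can choose $m$ of them to define maps $\phi_x:\mathcal K_x\to\R^m$ such that $\phi_{x_0}$ is an isomorphism.

There is a constant $c$ such that
\begin{equation}\label{bound}
\|\kappa\|\ \le\ c\,|\phi_x\kappa|\qquad\text{for all $x$ near $x_0$ and all $\kappa\in\mathcal K_x$.}
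\end{equation}
Otherwise there would be points $x_k\to x_0$ and unit vectors $\kappa_k\in\mathcal K_{x_k}$ with $\phi_{x_k}\kappa_k\to0$, and Lemma~\ref{compact} would produce a unit vector in $\ker\phi_{x_0}$.

By (\ref{bound}), $\phi_x$ is injective. By (\ref{dim}), it is then an isomorphism and $W$ fills at $x$. It remains to see that the inverse is continuous. If $(x_k,v_k)\to(x,v)$, the vectors $\phi_{x_k}^{-1}v_k$ are bounded by (\ref{bound}). By Lemma~\ref{compact} each subsequence has a limit point in $\mathcal K_x$, and this can only be $\phi_x^{-1}v$. Thus $\phi$ is a trivialization.

For the last statement, apply Lemma~\ref{compact} with $W=0$: unit vectors in $\ker L_{x_k}$, with $x_k\to x_0$, would yield a unit vector in $\ker L_{x_0}$.
\end{proof}

\begin{theorem}\label{bundle}
Let $Q\subset\X$ be a compact set on which $L_x$ is injective. Over some neighborhood $\N$ of $Q$, the spaces $\cok L_x$ form a canonically oriented vector bundle $\Ob$ of rank $2\beta$. For a suitable $W$, the map $(\xi,\mu)\mapsto\mu$ embeds $\mathcal K$ as a subbundle of the trivial bundle $W$ over $\N$, and
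$$
\Ob\ =\ W/\mathcal K .
$$
\end{theorem}

\begin{proof}
For $x\in\X$ and $s\in[0,1]$, let $x^s$ be obtained by multiplying the antilinear part of $\nabla$ by $s$. Thus $x^1=x$, and $L_{x^0}$ is complex linear. The points $x^s$ with $x\in Q$ form a compact set, and filling is an open condition. Taking the sum of finitely many spaces, we find one $W$ and a neighborhood $\N$ of $Q$ such that $W$ fills at $x^s$ for all $(x,s)\in\N\times[0,1]$. Shrink $\N$ so that $L_x$ is injective on it. Then $\mathcal K\to W$ is an injective map of vector bundles over $\N$, and $W/\mathcal K_x=\cok L_x$.

The spaces $\mathcal K_{x^s}$ form a vector bundle over $\N\times[0,1]$ that is complex at $s=0$. This orients $\mathcal K$, and we orient $\Ob$ by
\begin{equation}\label{orient}
\mathcal K\oplus\Ob\ =\ W .
\end{equation}
If $W\subset W'$, the natural map $W/\mathcal K\to W'/\mathcal K'$ is a bundle isomorphism. It preserves orientations, because $\mathcal K'_{x^s}/\mathcal K_{x^s}=W'/W$ for every $s$, complex linearly at $s=0$. So the result does not depend on $W$.
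\end{proof}

By (A) and Lemma~\ref{local}, the theorem applies to $Q=\CM_{g,n}(D,d)$ with the connection of Lemma~\ref{limit}. This defines the bundle $\Ob$ of the Main Theorem. Its orientation comes from the path $\del+sR$, as in \cite{LP2}.

\begin{rem}
The construction is local in $B$, works for any family of stable curves, and commutes with pullback. So $\Ob$ comes from an orbifold bundle on the moduli space without level structure.

When $h=0$ we have $N=\mathcal O(-1)$ and $H^0(f^*N)=0$ for every stable map $f$. In this case $\Ob$ is the complex vector bundle with fibers $H^1(f^*N)$. There is only one such spin curve, so nothing further needs to be proved.
\end{rem}

\section{The proof of the Euler class formula}

We now prove part (a) of the Main Theorem. Keep $j$ and $\nabla$ fixed as in Lemma~\ref{limit}, take $\bU$ as in Corollary~\ref{replace}, and take $W$ and $\N$ as in Theorem~\ref{bundle} for $Q=\CM^0$.

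\medskip
\noindent{\bf Step 1. The moduli space is a zero set.} By (A), $\CM^\nu\subset\N$ for all $\nu$ in a convex neighborhood of $0$. Choose a small regular $\nu$ in this neighborhood, and put $Y=\CM^\nu$. Each $\mu\in W$ defines a section $s_\mu=[\mu]$ of $\Ob=W/\mathcal K$ over $Y$. It vanishes at $f$ exactly when $L_f\xi=\mu_f$ has a solution, and the solution is then unique.

Since $Y$ is compact and $\mathcal K\to W$ is injective on fibers, there is a constant $c$ with $\sup|\xi|\le c|\mu|$ for all such solutions. For small $\mu$ they therefore lie in the interior of $\bU$. By (\ref{system}), the projection $(f,\xi)\mapsto f$ is then a continuous bijection of compact spaces
\begin{equation}\label{zeroset}
\CM^{J_0,\nu+\mu}(\bU)\ \xrightarrow{\ \cong\ }\ Z=s_\mu^{-1}(0).
\end{equation}
It commutes with the maps $\hev$ to $B\times D^n$.

\medskip
\noindent{\bf Step 2. Transversality.} Let $Y_S$ be the part of $Y$ over a stratum $S\subset B$. Regard (\ref{system}) as a system for $b\in S$, $f$, $\xi$ {\em and} $\mu\in W$. Its solution set is the total space of $\mathcal K|_{Y_S}$, and its linearization is triangular:
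\begin{equation}\label{triangular}
\big((\dot b,\dot f),(\dot\xi,\dot\mu)\big)\ \longmapsto\ \big(D_f(\dot b,\dot f),\ \ L_f\dot\xi-\dot\mu_f+A(\dot b,\dot f)\big).
\end{equation}
Here $D_f$ is the linearization of the equation in $D$, and $A$ has order zero. The first diagonal block is onto because $\nu$ is regular, and the second is onto because $W$ fills. So (\ref{triangular}) is onto, $\mathcal K|_{Y_S}$ is a smooth vector bundle, and the projection $q:\mathcal K|_{Y_S}\to W$ is smooth.

By Sard's theorem, we can choose a small $\mu$ that is a regular value of $q$ for every $S$. At a point of $q^{-1}(\mu)$ the kernel of (\ref{triangular}) then maps onto $W$, so (\ref{triangular}) remains onto when restricted to $\dot\mu=0$. This says that the pair $(J_0,\nu+\mu)$ is regular. Also, $dq$ is the inclusion on the fiber $\mathcal K_x$, and the map $T_xY_S\to W/\mathcal K_x$ that it induces is $-ds_\mu$. So $s_\mu$ is transverse to zero on every stratum.

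\medskip
\noindent{\bf Step 3. Orientations.} Work over $B^\circ$, and give $Z^\circ$ the orientation that (B) assigns to the left side of (\ref{zeroset}). The kernel $T\mathcal K$ of (\ref{triangular}) is oriented by deforming that operator to a complex linear one. Since $W$ is complex, this is the orientation of $TZ^\circ\oplus W$.

We may carry out the deformation by scaling $A$ to zero and then scaling away the antilinear parts of the diagonal blocks. On the first block this is the path that orients $Y^\circ$, and on the second it is the path $x^s$ that orients $\mathcal K_x$. Hence, as oriented spaces,
$$
TZ^\circ\oplus W\ =\ T\mathcal K\ =\ TY^\circ\oplus\mathcal K_x .
$$
With (\ref{orient}) this gives $TY^\circ=TZ^\circ\oplus\Ob$. All these spaces have even dimension, so neither the order of the summands nor the sign in $-ds_\mu$ matters. Thus $Z^\circ$ has the orientation required in Lemma~\ref{euler}.

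\medskip
\noindent{\bf Proof of Main Theorem (a).} The bundle $\Ob$ is defined over the whole family $\bigsqcup_t\CM^{t\nu}$. Applying in turn Corollary~\ref{replace} with (\ref{zeroset}), Lemma~\ref{euler}, and Lemma~\ref{virtual}, we obtain
$$
GW^{loc}_{g,n}(N_D,d)\ =\ \hev_*[Z]\ =\ \hev_*\big([Y]\cap e(\Ob)\big)\ =\ \hev_*\big([\CM_{g,n}(D,d)]^{\vir}\cap e(\Ob)\big).\qquad\Box
$$

\section{Dependence on the parity}

This section proves part (b), and is not needed for (\ref{main}). Theorem~\ref{bundle} already provides the bundle in families, so the only issue is to identify the moduli spaces of nearby targets. We use the known principle that a proper holomorphic family which is a product near each of its points is topologically trivial (cf.\ \cite{AV}), and include the argument.

\begin{lemma}\label{isotopy}
Let $\{D_\tau\}$ be a holomorphic family of smooth curves over a disk, and let $\mathcal M$ be the union of the spaces $\CM_{g,n}(D_\tau,d)$. For every small $\tau_1$, the part of $\mathcal M$ over the segment $[0,\tau_1]$ is homeomorphic, over that segment, to $\CM_{g,n}(D_0,d)\times[0,\tau_1]$.
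\end{lemma}

\begin{proof}
The space $\mathcal M$ is a complex space, proper over the disk. We first show that it is a product near each $f\in\CM_{g,n}(D_0,d)$.

Choose a closed disk $E\subset D_0$ that avoids the images of the nodes, marked points and critical points of $f$. After shrinking the base, the complement in $\bigcup D_\tau$ of a section through the center of $E$ is Stein, so $\partial/\partial\tau$ lifts to a holomorphic vector field on it. It also lifts near $E$. Integrating the two lifts shows that, for small $\tau$, the curve $D_\tau$ is obtained from $D_0$ by regluing a smaller disk along an annulus in $E$. The gluing map $\psi_\tau$ is holomorphic in $\tau$, and $\psi_0$ is the identity.

Over $E$, every stable map near $f$ consists of $d$ disjoint copies of $E$. Regluing each copy by $\psi_\tau$ gives a stable map to $D_\tau$. The domain changes only inside disks, so its level structure is carried along. This operation works in holomorphic families and is undone by regluing with $\psi_\tau^{-1}$. It gives the desired product structure near $f$.

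These products provide finitely many holomorphic vector fields $v_l$ lifting $\partial/\partial\tau$, defined on open sets that cover the central fiber. Choose a smooth partition of unity $\chi_l$ near that fiber, and let $v$ be the real vector field corresponding to $\tau_1\sum\chi_lv_l$. In a local embedding of $\mathcal M$ in $\cx^k$, each summand extends to a smooth vector field whose flow preserves $\mathcal M$. By the Lie-Trotter product formula, the flow of $v$ also preserves $\mathcal M$ and does not depend on the embedding. It covers the translation $\tau\mapsto\tau+t\tau_1$. By properness it exists for unit time when $\tau_1$ is small, and it gives the homeomorphism.
\end{proof}

\noindent{\bf Proof of Main Theorem (b).} The spin curves of a given genus and parity form a connected moduli space \cite{At,Co}. So it suffices to compare nearby members of a holomorphic family $(D_\tau,N_\tau)$ over a disk.

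Choose hermitian metrics on the bundles $N_\tau$ smoothly in $\tau$, and identify these bundles smoothly with one complex line bundle over a fixed surface. The formulas of Lemma~\ref{limit} then give a smooth family $(j_\tau,\nabla_\tau)$. The case $t=0$ of Lemma~\ref{local} holds for any positive $\rho$, so all the operators $L_f$ are injective. By Theorem~\ref{bundle}, there is an oriented bundle over the part of $\mathcal M$ above $[0,\tau_1]$ that restricts to $\Ob$ on each fiber. Lemma~\ref{isotopy} and the homotopy invariance of oriented vector bundles identify its restrictions to the two ends. The same argument, applied to a path of metrics on a fixed $N$, shows that the choice of metric does not matter. \hfill$\Box$

\begin{rem}\label{example}
The homeomorphism in (b) cannot always be the identity when $D'=D$. Take $h=g=n=1$ and $d=2$, with flat metrics. The moduli space has three parts, one for each connected unramified double cover $f$ of $D$. Here $\beta=0$, so the orientation of $\Ob$ is a sign on each part.

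The operator $\del+sR$ on $f^*N$ is invertible for $s>0$. If $f^*N$ is nontrivial, it is also invertible at $s=0$, and the sign is $+1$. If $f^*N$ is trivial, then $R$ maps the complex line $\ker\del$ antilinearly onto $\cok\del$, and the sign is $-1$. Each of the three even theta characteristics becomes trivial on exactly one of the three covers, and on a different one in each case. So changing $N$ within its parity class moves the minus sign to a different part of the moduli space.
\end{rem}

\end{document}
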